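\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linktocpage=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage{enumitem}
\setenumerate[1]{label=(\arabic*)}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\set}{\mathbf{Sets}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sharply}{\vartriangleleft}
\newcommand{\nsharply}{\ntriangleleft}
\DeclareMathOperator*{\colim}{Colim}
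\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\el}{el}

\begin{document}

\title{When is a presentability rank a successor cardinal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beke and Rosick\'y proved under GCH that, in an accessible category, all large enough presentability ranks are successor cardinals. Whether this holds in ZFC has been open. We determine the possible ranks exactly: a regular cardinal $\lambda>\kappa$ is a rank in some $\kappa$-accessible category if and only if it is a successor or $\kappa$ is not sharply smaller than $\lambda$. One $\kappa$-accessible category realizes all these ranks. It follows that the statement of Beke and Rosick\'y is independent of ZFC, relative to large cardinals. We also determine, for all regular $\kappa<\lambda$, the small categories $I$ such that $\lambda$-presentability of $I$-diagrams in $\kappa$-accessible categories is a pointwise condition. For $\kappa=\aleph_1$ and $\lambda=\aleph_{\omega+1}$ this fails already for arrows. Both results come from a representation theorem, which also shows that the categories of points of Grothendieck toposes are the intersections of open cosieves in finitely accessible categories.
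\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{2020 Mathematics Subject Classification.} 18C35, 18A25, 03C48, 03E35}
\renewcommand{\thefootnote}{\arabic{footnote}}

\tableofcontents

\section{Introduction}

The letters $\kappa,\lambda,\nu$ always stand for regular cardinals. For a small category $C$, we regard $\Ind_\kappa(C)$ as the category of presheaves $M$ on $C$ whose category of elements $\el(M)$ is $\kappa$-filtered. Up to equivalence these are the $\kappa$-accessible categories. We write $A_\lambda$ for the full subcategory of $\lambda$-presentable objects of a category $A$. If $A$ is accessible, each object belongs to some $A_\lambda$, and the least such $\lambda$ is its \emph{presentability rank}. An infinite set of cardinality $\theta$ has rank $\theta^+$, and in general an object of rank $\theta^+$ is said to have \emph{internal size} $\theta$. This is the categorical substitute for cardinality.

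We study two basic questions about $A_\lambda$, when $A$ is $\kappa$-accessible and $\lambda>\kappa$. Can an object have rank $\lambda$ when $\lambda$ is a limit cardinal, hence weakly inaccessible? And is a diagram $I\to A$ a $\lambda$-presentable object of $A^I$ exactly when its values are $\lambda$-presentable?

Let $[\theta]^{<\kappa}$ be the poset of $\kappa$-small subsets of $\theta$. One says that $\kappa$ is \emph{sharply smaller} than $\lambda$, and writes $\kappa\sharply\lambda$, if $\kappa<\lambda$ and $\cf\,[\theta]^{<\kappa}<\lambda$ for all $\theta<\lambda$. In this case both answers are known.

\begin{prop}\label{prop:sharp}
Let $A$ be $\kappa$-accessible and let $\kappa\sharply\lambda$.
\begin{enumerate}
\item $A$ is $\lambda$-accessible, and each object of $A_\lambda$ is a retract of a $\lambda$-small $\kappa$-directed colimit of objects of $A_\kappa$.
\item If $\lambda$ is a limit cardinal, no object of $A$ has rank $\lambda$.
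\item If $I$ is $\lambda$-small, then $(A^I)_\lambda=(A_\lambda)^I$.
\end{enumerate}
\end{prop}

\begin{proof}
Point (1) is \cite[2.3.10, 2.3.11]{MP}. It gives (2), as in \cite[Remark 2.3(5)]{BR}, because a colimit of size $\theta$ of $\kappa$-presentable objects is $(\theta+\kappa)^+$-presentable. By a theorem of Positselski \cite[Theorem 6.1]{Pos}, which goes back to Ulmer, (3) holds in every $\lambda$-accessible category having colimits of chains indexed by some infinite cardinal below $\lambda$. Here that cardinal is $\kappa$.
\end{proof}

For uncountable $\kappa$ this leaves out a proper class of cardinals $\lambda$, among them the successors of all $\theta>\kappa$ of countable cofinality. Whether it leaves out limit cardinals depends on cardinal arithmetic.

Beke and Rosick\'y \cite{BR} showed that all large enough ranks in an accessible category are successors if GCH holds, or if the category has directed colimits. Lieberman, Rosick\'y and Vasey \cite{LRV1,LRV2} weakened GCH to the eventual singular cardinal hypothesis. They also obtained the conclusion in ZFC for $\mu$-abstract elementary classes with intersections, and for categories which are $\lambda$-accessible for all large $\lambda$. The general case is the first question raised in the introduction of \cite{LRV1}, where it is noted that no counterexample is known, and \cite{LRV2} leaves open whether the conclusion is a theorem of ZFC. Our first theorem gives the complete answer.

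\begin{theorem}\label{th:ranks}
For every $\kappa$ there is a $\kappa$-accessible category $\Ucal_\kappa$, all of whose arrows are monomorphisms, such that for every regular $\lambda>\kappa$ the following are equivalent:
\begin{enumerate}
\item[(R1)] Some object of some $\kappa$-accessible category has rank $\lambda$.
\item[(R2)] Some object of $\Ucal_\kappa$ has rank $\lambda$.
\item[(R3)] $\lambda$ is a successor cardinal, or $\kappa\nsharply\lambda$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:indep}
The following statements are equivalent in ZFC:
\begin{enumerate}
\item[(S1)] In every accessible category, all large enough ranks are successors.
\item[(S2)] The same holds in every accessible category whose arrows are monomorphisms, that is, in every $\mu$-abstract elementary class \cite{BGLRV}.
\item[(S3)] For each cardinal $\mu$, there is only a set of weakly inaccessible cardinals $\lambda$ such that $\theta<\lambda\leqslant\theta^\mu$ for some $\theta$.
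\end{enumerate}
They are independent of ZFC, provided that GCH is consistent with the existence of a strong cardinal with an inaccessible cardinal above it. Under this assumption, (S1) consistently fails for an $\aleph_1$-accessible category.
\end{cor}

The second question comes from Henry's paper \cite{Henry}, which is the starting point of this work. Correcting a claim of Makkai \cite{Makkai}, Henry treated the case $\lambda=\kappa$. He showed that $A^I$ is $\kappa$-accessible with $(A^I)_\kappa=(A_\kappa)^I$, for all $\kappa$-accessible $A$, exactly when $I$ is essentially $\kappa$-small and well-founded. We settle all the cases $\lambda>\kappa$.

\begin{theorem}\label{th:diagrams}
For regular cardinals $\kappa<\lambda$ and a small category $I$, the following are equivalent:
\begin{enumerate}
\item[(D1)] $(A^I)_\lambda=(A_\lambda)^I$ for every $\kappa$-accessible category $A$.
\item[(D2)] $I$ is essentially $\lambda$-small, and either $\kappa\sharply\lambda$ or $I$ is equivalent to a discrete category.
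\end{enumerate}
\end{theorem}

So well-foundedness of $I$ does not help when $\kappa\nsharply\lambda$. For instance, ZFC proves that some $\aleph_1$-accessible category has an $\aleph_{\omega+1}$-presentable arrow whose domain is not $\aleph_{\omega+1}$-presentable. On the way to Theorem \ref{th:diagrams} we answer the question asked after Proposition 2.1 of \cite{Henry}; see Proposition \ref{prop:hom}.

Both theorems are deduced from a general method for building $\kappa$-accessible categories. A \emph{cone} $R$ in a category $C$ is an object $c_R$ together with a set of arrows out of $c_R$. A \emph{$\kappa$-theory} $T=(C,\Rcal)$ is a small category with a set of cones. A \emph{model} of $T$ is an object $M\in\Ind_\kappa(C)$ such that, for each $R\in\Rcal$, every arrow $c_R\to M$ factors through an arrow of $R$. The models form a full subcategory $\Mod(T)$, closed under $\kappa$-filtered colimits. These are cone-injectivity classes in the sense of \cite[Chapter 4]{AR}. For $\kappa=\omega$ they are the categories of continuous flat functors on a site, that is, the categories of points of Grothendieck toposes \cite[Chapter VII]{MM}.

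The \emph{size} of $T$ is the least infinite cardinal $\Theta$ such that $|\Rcal|\leqslant\Theta$ and $C$ has a faithful functor to a category with at most $\Theta$ arrows. Thus only the cones count when $C$ is a poset. A \emph{cosieve} of a category $A$ is a full subcategory $B$ which contains the target of every arrow whose source is in $B$. It is \emph{$\lambda$-open} if every $\lambda$-directed diagram whose colimit lies in $B$ has a term in $B$.

\begin{theorem}\label{th:rep}
Let $\kappa$ be a regular cardinal.
\begin{enumerate}
\item Up to equivalence, the categories of models of $\kappa$-theories are exactly the intersections of $\kappa$-open cosieves of $\kappa$-accessible categories.
\item Let $\lambda>\kappa$ be regular and let $T=(C,\Rcal)$ be a $\kappa$-theory. Assume that $T$ has size less than $\lambda$, or that $T$ has size $\lambda$ and $\kappa\nsharply\lambda$. Then $\Mod(T)$ is equivalent to a $\lambda$-open cosieve of a $\kappa$-accessible category $A$. If all arrows of $C$ are monomorphisms, $A$ can be chosen with the same property.
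\end{enumerate}
\end{theorem}

An object of a $\lambda$-open cosieve is $\lambda$-presentable there if and only if it is $\lambda$-presentable in the ambient category. So, when $\kappa\nsharply\lambda$, the $\lambda$-presentable objects of $\kappa$-accessible categories behave no better than those of arbitrary theories of size $\lambda$, where examples are easy to write down. Not every accessible category with $\kappa$-directed colimits is of the form described in (1), as Henry showed in \cite{HenryAEC}.

A reader who only wants an explicit object of limit rank can turn to Subsection \ref{subsec:explicit}. It does not depend on Section \ref{sec:rep}, and it is enough for the independence of (S1). Theorem \ref{th:rep} is what brings the index of accessibility down to its optimal value.

Several ideas are borrowed. The category used to prove Theorem \ref{th:rep} is modelled on Henry's $I^{(\alpha)}$ \cite[Construction 3.1]{Henry}, with the ordinal $\alpha$ replaced by a $\kappa$-directed poset and with the axioms of $T$ built into the arrows. Point (1) of that theorem has a precedent in domain theory, where quasi-Polish spaces are represented as $G_\delta$ subsets of algebraic domains \cite{BGJL}. The use of stationary sets in Proposition \ref{prop:clock} comes from Woodin's proof of the Kunen inconsistency \cite[\S23]{Kanamori}. The counting of zigzags in Proposition \ref{prop:hom} follows Isbell's bound on the size of dominions \cite{Isbell}.

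\section{Proof of Theorem \ref{th:rep}.}\label{sec:rep}

One direction of point (1) is quick. Let $O$ be a $\kappa$-open cosieve of $\Ind_\kappa(C)$. An object $M$ lies in $O$ if and only if it receives an arrow from an object of $C\cap O$, so there is only a set of such cosieves. For $c\in C$, let $R_{O,c}$ be the cone of all arrows from $c$ to objects of $C\cap O$. As $\el(M)$ is filtered, $M$ lies in $O$ if and only if it satisfies $R_{O,c}$ for all $c$. Hence every intersection of $\kappa$-open cosieves is the category of models of a $\kappa$-theory.

Before turning to the other direction, we record the lemma through which the theorem will be applied.

\begin{lemma}\label{lem:open}
Let $A$ be a category with $\kappa$-directed colimits, let $\lambda\geqslant\kappa$, let $B$ be a $\lambda$-open cosieve of $A$, and let $X\in B$.
\begin{enumerate}
\item If $\nu\geqslant\kappa$ and $X$ is $\nu$-presentable in $A$, then it is $\nu$-presentable in $B$.
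\item If $X$ is $\lambda$-presentable in $B$, then it is $\lambda$-presentable in $A$.
\item If $I$ is $\lambda$-small, then $B^I$ is a $\lambda$-open cosieve of $A^I$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cosieve is closed under $\kappa$-directed colimits, which gives (1). For (2), let $Y=\colim_j Y_j$ be a $\lambda$-directed colimit in $A$. If $Y\notin B$, then $\Hom(X,Y)$ and all the $\Hom(X,Y_j)$ are empty. If $Y\in B$, then $Y_j\in B$ for all large enough $j$, and the hypothesis on $X$ applies. For (3), use openness at each object of $I$ and take an upper bound of the indices obtained.
\end{proof}

\subsection{Clocks}

The cardinal $\kappa$ is fixed for the rest of the section.

\begin{definition}
A \emph{clock} is a cardinal $\Omega\geqslant\kappa$ together with a function $F:[\Omega]^{<\kappa}\to[\Omega]^{<\kappa}$ such that $p\subsetneq F(p)$ for all $p$. A subset $U\subset\Omega$ is \emph{$F$-closed} if every $\kappa$-small subset of $U$ is contained in some $p\in[\Omega]^{<\kappa}$ with $F(p)\subset U$. The clock is \emph{$\lambda$-compact} if every $\lambda$-directed family of $F$-closed subsets with union $\Omega$ has $\Omega$ as a member.
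\end{definition}

The function $F$ need not be monotone. Every cardinal $\Omega\geqslant\kappa$ carries a clock, and every clock with $\Omega<\lambda$ is $\lambda$-compact. The set-theoretic content of Theorem \ref{th:rep} is the following.

\begin{prop}\label{prop:clock}
If $\kappa<\lambda$ and $\kappa\nsharply\lambda$, there is a $\lambda$-compact clock with $\Omega\geqslant\lambda$.
\end{prop}

\begin{proof}
Since $\omega\sharply\lambda$, the cardinal $\kappa$ is uncountable. Choose $\theta<\lambda$ such that $\chi=\cf\,[\theta]^{<\kappa}$ is at least $\lambda$, and a cofinal family $(s_\alpha)_{\alpha<\chi}$ in $[\theta]^{<\kappa}$. Put
\[
\Omega=\begin{cases}\cf\chi&\text{if }\cf\chi\geqslant\lambda,\\ \chi&\text{otherwise.}\end{cases}
\]
Then $\Omega\geqslant\lambda$, and $\Omega$ is either regular or of cofinality less than $\lambda$. We make three further choices.

First, choose $b:\chi\to\Omega$ sending every subset of cardinality $\chi$ onto a subset of cardinality $\Omega$. If $\Omega=\chi$, take the identity. Otherwise, partition $\chi$ into $\cf\chi$ pieces of cardinality less than $\chi$, and send each element to the index of its piece.

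Second, for $p\in[\Omega]^{<\kappa}$, choose $\alpha(p)<\chi$ with $p\cap\theta\subset s_{\alpha(p)}$.

Third, let $\sigma\leqslant\Omega$ be an ordinal of uncountable cofinality. Call a subset of $\sigma$ \emph{$\omega$-closed} if it contains the suprema of its increasing $\omega$-sequences. Choose $h_\sigma:\sigma\to\cf\sigma$ which maps every unbounded $\omega$-closed subset of $\sigma$ onto $\cf\sigma$. To obtain it, take a continuous increasing cofinal map $e:\cf\sigma\to\sigma$. By Solovay's theorem \cite[Theorem 8.10]{Jech}, the ordinals of cofinality $\omega$ below $\cf\sigma$ can be partitioned into stationary sets $S_\xi$, for $\xi<\cf\sigma$. Let $h_\sigma$ have value $\xi$ on $e(S_\xi)$, and $0$ elsewhere. If $V\subset\sigma$ is unbounded, the $\zeta$ such that $e(\zeta)$ is a limit point of $V$ form a club, which meets every $S_\xi$. If $V$ is also $\omega$-closed, it follows that $V$ meets every $e(S_\xi)$.

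Now let $F(p)$ be any $\kappa$-small subset of $\Omega$ which properly contains $p$ and contains:
\begin{enumerate}
\item[(i)] the ordinal $b(\alpha(p))$;
\item[(ii)] all limit points of $p$ below $\Omega$;
\item[(iii)] $h_\sigma(\beta)$, whenever $\sigma\in p\cup\{\Omega\}$ has uncountable cofinality and $\beta\in p\cap\sigma$.
\end{enumerate}

An $F$-closed set $U$ containing $\theta$ as a subset has cardinality $\Omega$. Indeed, the sets $s_{\alpha(p)}$ with $F(p)\subset U$ are cofinal in $[\theta]^{<\kappa}$. So there are $\chi$ distinct such indices $\alpha(p)$, and their images under $b$ lie in $U$ by (i).

Let $(U_j)$ be a $\lambda$-directed family of $F$-closed sets with union $\Omega$. As $\theta<\lambda$, we have $\theta\subset U_{j_0}$ for some $j_0$, and then $|U_{j_0}|=\Omega$. Let $\nu$ be a regular cardinal with $\lambda\leqslant\nu\leqslant\Omega$. Let $\sigma\leqslant\Omega$ be the supremum of the first $\nu$ elements of $U_{j_0}$, so that $\cf\sigma=\nu$. Choose $U_j\supset U_{j_0}$ with $\sigma\in U_j\cup\{\Omega\}$. Then $U_j\cap\sigma$ is unbounded in $\sigma$. It is $\omega$-closed by (ii), since $\kappa$ is uncountable. By (iii),
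\[
\nu=h_\sigma(U_j\cap\sigma)\subset U_j .
\]
If $\Omega$ is regular, we take $\nu=\Omega$ and are done. Otherwise $\Omega$ is the supremum of fewer than $\lambda$ such cardinals $\nu$, and by $\lambda$-directedness a single $U_j$ includes them all.
\end{proof}

\subsection{The category $C^{(F)}$}

Fix a clock $(\Omega,F)$ and a $\kappa$-theory $T=(C,\Rcal)$ of size at most $\Omega$. Choose a faithful functor $C\to C_0$, written $f\mapsto\bar f$, where $C_0$ has at most $\Omega$ arrows. We identify the disjoint union of $\Rcal$ and of the set of arrows of $C_0$ with a subset of $\Omega$. A set $p\in[\Omega]^{<\kappa}$ then lists some arrows and some axioms, and we will require every nontrivial arrow leaving stage $p$ to fulfil the instances of axioms listed in $p$.

\begin{construction}\label{cstr:CF}
The category $C^{(F)}$ is the following subcategory of $C\times[\Omega]^{<\kappa}$. Its objects are the pairs $(c,p)$ with $\id_{\bar c}\in p$. Its arrows are the identities and the \emph{strict} arrows, where $f:(c,p)\to(d,q)$ is strict if:
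\begin{enumerate}
\item[(a)] $F(p)\subset q$;
\item[(b)] $\bar fvu\in q$ for all arrows $u,v\in p$ of $C_0$ such that this composite is defined;
\item[(c)] $fu$ factors through an arrow of $R$, for every cone $R\in p$ and every $u:c_R\to c$ with $\bar u\in p$.
\end{enumerate}
We write $\pi:C^{(F)}\to C$ for the projection.
\end{construction}

If $f:(c,p)\to(d,q)$ and $g:(d,q)\to(e,r)$ are strict, so is $gf$. Conditions (a) and (c) are inherited from $f$, and (b) follows by applying (b) for $g$ to the arrows $\bar fvu$ and $\id_{\bar d}$ of $q$. Note also that, for a given source $(c,p)$, conditions (b) and (c) have fewer than $\kappa$ instances. For (c) this uses the faithfulness of $C\to C_0$.

Put $A=\Ind_\kappa(C^{(F)})$. For $X\in A$ and $j\in\el(X)$, let $(c_j,p_j)$ be the underlying object of $C^{(F)}$, and set
\[
U(X)=\bigcup_{j\in\el(X)}p_j\subset\Omega .
\]
An arrow $X\to Y$ gives $U(X)\subset U(Y)$, and $U$ sends $\kappa$-directed colimits to unions. Let $B\subset A$ be the full subcategory of those $X$ with $U(X)=\Omega$. It is the intersection of the $\kappa$-open cosieves $\{X\mid\alpha\in U(X)\}$, for $\alpha\in\Omega$.

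\begin{lemma}\label{lem:advance}
Let $X\in A$ with $|U(X)|\geqslant\kappa$. For every $j\in\el(X)$ and every $\kappa$-small $s\subset U(X)$, there is a strict arrow $j\to j'$ in $\el(X)$ with $s\subset p_{j'}$. In particular, $U(X)$ is $F$-closed.
\end{lemma}

\begin{proof}
Enlarging $s$, we may assume $s\not\subset p_j$. For each $\alpha\in s$ choose $j_\alpha$ with $\alpha\in p_{j_\alpha}$, and take $j'$ receiving arrows from $j$ and from all the $j_\alpha$. Then $s\subset p_{j'}$, so $p_{j'}\neq p_j$ and the arrow $j\to j'$ is strict. Taking one more strict arrow $j'\to j''$ gives $F(p_{j'})\subset p_{j''}\subset U(X)$, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:eventually}
Let $X\in B$ and $j\in\el(X)$.
\begin{enumerate}
\item For every arrow $w$ of $C_0$ with target $\bar c_j$, there is $t:j\to j'$ with $\bar tw\in p_{j'}$.
\item For every $R\in\Rcal$ and $u:c_R\to c_j$, there is $t:j\to j'$ such that $tu$ factors through an arrow of $R$.
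\end{enumerate}
Both properties of $t$ persist after composing $t$ with any arrow $j'\to j''$.
\end{lemma}

\begin{proof}
Persistence follows from (b) in the first case and is clear in the second. For (1), Lemma \ref{lem:advance} gives strict arrows $t_1:j\to j_1$ and $t_2:j_1\to j_2$ with $w\in p_{j_1}$. Condition (b) for $t_1$, applied to identities, gives $\bar t_1\in p_{j_1}$. Condition (b) for $t_2$ then gives $\bar t_2\bar t_1w\in p_{j_2}$.

For (2), point (1) and Lemma \ref{lem:advance} give $t:j\to j'$ such that $\bar t\bar u$ and $R$ both lie in $p_{j'}$. Compose $t$ with one more strict arrow and apply (c).
\end{proof}

\begin{prop}\label{prop:equiv}
The categories $B$ and $\Mod(T)$ are equivalent.
\end{prop}

\begin{proof}
Let $\pi^*$ be restriction of presheaves along $\pi$. Its left adjoint is given by $\pi_!X=\colim_{j\in\el(X)}c_j$. We show that this adjunction restricts to an equivalence.

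\emph{If $X\in B$, then $\pi_!X$ is a model.} It is a $\kappa$-filtered colimit of representables. An arrow $c_R\to\pi_!X$ factors through some $c_j$, hence through an arrow of $R$ by Lemma \ref{lem:eventually}(2).

\emph{If $M$ is a model, then $\pi^*M\in B$.} Consider a $\kappa$-small, possibly empty, diagram $(c_k,p_k,m_k)$ in $\el(\pi^*M)$, where $m_k:c_k\to M$. Choose a cocone $f_k:(c_k,m_k)\to(d,n)$ in $\el(M)$. Let $R\in p_k$ and let $u:c_R\to c_k$ satisfy $\bar u\in p_k$. As $M$ is a model, $nf_ku$ factors through some $r\in R$. As $\el(M)$ is filtered, there is then $g:(d,n)\to(d',n')$ such that $gf_ku$ factors through $r$. There are fewer than $\kappa$ triples $(k,R,u)$, so one $g$ serves for all of them. After replacing $f_k$ by $gf_k$, each $f_k$ satisfies (c).

Now choose $q\in[\Omega]^{<\kappa}$ containing $\id_{\bar d}$, all the sets $F(p_k)$, and all composites $\bar f_kvu$ with $u,v\in p_k$. The $f_k$ become strict arrows $(c_k,p_k)\to(d,q)$, and they form a cocone in $\el(\pi^*M)$. So $\pi^*M\in A$. Since $q$ may contain any prescribed element of $\Omega$, we have $\pi^*M\in B$.

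\emph{The unit is invertible at $X\in B$.} Its component at $(c,p)$ is
\[
\colim_{j\in\el(X)}\Hom_{C^{(F)}}\bigl((c,p),(c_j,p_j)\bigr)\longrightarrow\colim_{j\in\el(X)}\Hom_C(c,c_j).
\]
This is a filtered colimit of injections, so it is injective. For surjectivity, take $f:c\to c_j$. We need $t:j\to j'$ such that $tf$ is a strict arrow $(c,p)\to(c_{j'},p_{j'})$. Lemma \ref{lem:advance} provides a $t$ for condition (a). Lemma \ref{lem:eventually}(1), applied to $w=\bar fvu$, provides one for each instance of (b). Lemma \ref{lem:eventually}(2), applied to $fu$, provides one for each instance of (c). These are fewer than $\kappa$ requirements, each persisting under composition. As $\el(X)$ is $\kappa$-filtered, a single $t$ meets them all.

\emph{The counit is invertible at a model $M$.} By the previous two steps and a triangle identity, its image under $\pi^*$ is invertible. The functor $\pi^*$ is conservative, because $\pi$ is surjective on objects.
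\end{proof}

\subsection{End of the proof}

Proposition \ref{prop:equiv}, applied with any large enough clock, finishes the proof of point (1).

For point (2), let $\Theta$ be the size of $T$. There is a $\lambda$-compact clock with $\Omega\geqslant\Theta$: take $\Omega=\Theta+\kappa$ if $\Theta<\lambda$, and use Proposition \ref{prop:clock} otherwise. We check that $B$ is then $\lambda$-open. Let $X=\colim_kX_k$ be a $\lambda$-directed colimit in $A$ with $X\in B$. The sets $U(X_k)$ form a $\lambda$-directed family with union $\Omega$. As $\kappa<\lambda$, we have $\kappa\subset U(X_k)$ for all large enough $k$, and these $U(X_k)$ are $F$-closed by Lemma \ref{lem:advance}. So one of them is $\Omega$, that is, some $X_k$ lies in $B$.

Finally, suppose that all arrows of $C$ are monomorphisms. Then so are all arrows of $C^{(F)}$. An arrow from a representable to an object of $A$ is therefore a filtered colimit of injective maps of presheaves, and so is injective. Given $X\to Y$ in $A$, any two elements of $X$ come from a single representable $d\to X$, and the composite $d\to Y$ is injective. Hence $X\to Y$ is a monomorphism. \qed

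\section{Proof of Theorem \ref{th:ranks}.}

The implication (R2) $\Rightarrow$ (R1) is trivial, and (R1) $\Rightarrow$ (R3) is Proposition \ref{prop:sharp}(2). It remains to build $\Ucal_\kappa$ so that (R3) $\Rightarrow$ (R2).

\subsection{Objects of limit rank}\label{subsec:explicit}

Let $\lambda>\kappa$ be weakly inaccessible. Let $Y_\lambda$ be the union of the \emph{blocks} $\{\nu\}\times\nu$, where $\nu$ ranges over the regular cardinals with $\kappa\leqslant\nu<\lambda$. It has cardinality $\lambda$. A \emph{transversal pair} is a set of two elements of $Y_\lambda$ from different blocks. A subset $Z\subset Y_\lambda$ is \emph{large} if it meets every transversal pair, or equivalently if its complement is contained in one block.

\begin{lemma}\label{lem:large}
\begin{enumerate}
\item If a $\lambda$-directed family of subsets with union $Y_\lambda$ has a large member, then it has $Y_\lambda$ as a member.
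\item For every regular $\nu$ with $\kappa\leqslant\nu<\lambda$, the set $Y_\lambda$ is the union of an increasing $\nu$-chain of large proper subsets.
\end{enumerate}
\end{lemma}

\begin{proof}
The complement of a large set has cardinality less than $\lambda$, which gives (1). For (2), take the complements of the sets $\{\nu\}\times[\alpha,\nu)$, for $\alpha<\nu$.
\end{proof}

\begin{construction}\label{cstr:K}
Consider triples $(X,Y,W)$, where $X$ and $Y$ are sets and $W\subset X^{<\kappa}\times Y$. Here $X^{<\kappa}$ is the set of sequences in $X$ of length less than $\kappa$. We call $y$ a \emph{witness} of $x$ if $(x,y)\in W$. An \emph{embedding} of triples is a pair of injections which preserves and reflects $W$. Let $\Kcal$ be the category of triples in which every sequence has either one or two witnesses, with embeddings as arrows.
\end{construction}

In $\Kcal$, $\kappa$-directed colimits exist and are unions. Moreover $\Kcal$ is $(2^\kappa)^+$-accessible. Indeed, by adding witnesses in $\kappa$ successive steps, one includes any set of at most $2^\kappa$ elements of an object in a subobject with at most $2^\kappa$ elements.

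\begin{prop}\label{prop:K}
Let $\lambda>\kappa$ be weakly inaccessible with $\kappa\nsharply\lambda$. Then $\Kcal$ has an object of rank $\lambda$.
\end{prop}

\begin{proof}
Choose $\theta<\lambda$ with $\cf\,[\theta]^{<\kappa}\geqslant\lambda$. There are then at least $\lambda$ sequences in $\theta^{<\kappa}$, so there is a surjection $e$ from $\theta^{<\kappa}$ onto the set of transversal pairs. Let $M=(\theta,Y_\lambda,W)$, where the witnesses of $x$ are the two elements of $e(x)$.

For every large $Z$, the restriction of $M$ to $(\theta,Z)$ is an object of $\Kcal$. By Lemma \ref{lem:large}(2), for each regular $\nu$ with $\kappa\leqslant\nu<\lambda$, the object $M$ is the colimit of a $\nu$-chain of proper subobjects. So it is not $\nu$-presentable.

Now let $N=\bigcup_jN_j$ be a $\lambda$-directed union in $\Kcal$, and let $M\to N$ be an embedding, which we treat as an inclusion. Some $N_j$ contains all the elements of $\theta$. Each $x\in\theta^{<\kappa}$ has a witness in this $N_j$. That witness belongs to $e(x)$, because $x$ has at most two witnesses in $N$. So $Y_\lambda\cap N_j$ is large, and by Lemma \ref{lem:large}(1) some $N_{j'}\supset N_j$ contains $Y_\lambda$. Thus $M\to N$ factors through $N_{j'}$. Essential uniqueness of the factorization is automatic, since all arrows are monomorphisms. Hence $M$ is $\lambda$-presentable.
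\end{proof}

\subsection{Proof of (R3) $\Rightarrow$ (R2)}

Let $\Lambda$ be the class of weakly inaccessible $\lambda>\kappa$ with $\kappa\nsharply\lambda$. We treat all but a set of its members at once, and then the others one at a time.

First, $\Kcal$ is the category of models of a $\kappa$-theory. Let $\Kcal_0$ be the category of triples in which every sequence has at most two witnesses, and let $C$ be a skeleton of its full subcategory of triples with $X$ and $Y$ both $\kappa$-small. These triples are $\kappa$-presentable in $\Kcal_0$, and each object is the $\kappa$-directed union of its $\kappa$-small subobjects, so $\Kcal_0\simeq\Ind_\kappa(C)$. For each $c\in C$ and each sequence $x$ of $c$, take the cone of all $f:c\to d$ such that $f(x)$ has a witness in $d$. The models of this theory are the objects of $\Kcal$.

Let $\Theta\geqslant\kappa$ bound the size of this theory. By Theorem \ref{th:rep}, $\Kcal$ is equivalent to a $\Theta^+$-open cosieve of a $\kappa$-accessible category $A(\infty)$ whose arrows are monomorphisms. This cosieve is $\lambda$-open for every $\lambda>\Theta$. By Proposition \ref{prop:K} and Lemma \ref{lem:open}, every $\lambda\in\Lambda$ above $\Theta$ is a rank in $A(\infty)$.

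Now let $\lambda\in\Lambda$ with $\lambda\leqslant\Theta$. Take for $C$ the poset $[Y_\lambda]^{<\kappa}$, so that $\Ind_\kappa(C)$ is the poset of all subsets of $Y_\lambda$. For each transversal pair $\{y,y'\}$, take the cone formed by $\emptyset\to\{y\}$ and $\emptyset\to\{y'\}$. This theory has size $\lambda$, and its models are the large subsets. By Lemma \ref{lem:large}, the model $Y_\lambda$ has rank $\lambda$. As $\kappa\nsharply\lambda$, Theorem \ref{th:rep} and Lemma \ref{lem:open} give a $\kappa$-accessible category $A(\lambda)$, whose arrows are monomorphisms, with an object of rank $\lambda$.

Let $\Ucal_\kappa$ be the disjoint union of $A(\infty)$, of the $A(\lambda)$ for $\lambda\in\Lambda$ with $\lambda\leqslant\Theta$, and of the category of sets and injections. A small disjoint union of $\kappa$-accessible categories is $\kappa$-accessible, and ranks are computed in the summands. The last summand realizes all infinite successor cardinals, and the others realize all of $\Lambda$. \qed

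\subsection{Proof of Corollary \ref{cor:indep}}

If $\kappa<\lambda$ and $\kappa\nsharply\lambda$, then $\theta^\kappa\geqslant\lambda$ for some $\theta<\lambda$. So (S3) $\Rightarrow$ (S1) follows from Proposition \ref{prop:sharp}(2). The implication (S1) $\Rightarrow$ (S2) is trivial.

Suppose that (S3) fails for some $\mu$, necessarily infinite, and put $\kappa=\mu^+$. For $\theta\geqslant\mu$, every subset of $\theta$ of cardinality at most $\mu$ is included in a member of a given cofinal family, so $\theta^\mu\leqslant 2^\mu\cdot\cf\,[\theta]^{<\kappa}$. Hence $\kappa\nsharply\lambda$ whenever $\lambda>2^\mu$ and $\theta<\lambda\leqslant\theta^\mu$. By Theorem \ref{th:ranks}, $\Ucal_\kappa$ has a proper class of weakly inaccessible ranks, and (S2) fails.

Statement (S3) follows from GCH. For its negation we use a strengthening, due to Golshani and Hayut \cite[Lemma 6.3]{GH}, of a theorem of Foreman and Woodin \cite{FW}. It says that if GCH holds and $\delta$ is a strong cardinal with an inaccessible cardinal above it, then in some generic extension $\delta$ is inaccessible and $2^\theta$ is weakly inaccessible for every infinite $\theta<\delta$. Work in $V_\delta$ of this extension, which is a model of ZFC. For each of the proper class of strong limit cardinals $\theta$ of cofinality $\omega$, the cardinal $\theta^{\aleph_0}=2^\theta$ is weakly inaccessible. So (S3) fails for $\mu=\aleph_0$, and (S1) fails for $\Ucal_{\aleph_1}$. \qed

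\begin{remark}
Some large cardinal assumption is needed. The singular cardinal hypothesis gives $\theta^\mu\leqslant\theta^+\cdot2^\mu$ for infinite $\theta$ and $\mu$, and hence (S3). Its failure has large cardinal strength, by Jensen's covering theorem (see \cite{Jech}).
\end{remark}

\section{Proof of Theorem \ref{th:diagrams}.}

Both conditions are invariant under equivalence of the category $I$. We begin with a result which will give the smallness of $I$. Henry \cite[Proposition 2.1]{Henry} showed that $I$-indexed ends commute with $\lambda$-filtered colimits of sets exactly when the $\Hom$ functor of $I$ is $\lambda$-presentable. He observed that for $\lambda=\omega$ this does not force $I$ to be $\lambda$-small, and left the uncountable case open.

\begin{prop}\label{prop:hom}
Let $\lambda$ be uncountable and let $I$ be a small category. If $\Hom:I^\op\times I\to\set$ is $\lambda$-presentable in $\set^{I^\op\times I}$, then $I$ is essentially $\lambda$-small.
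\end{prop}

\begin{proof}
For a subcategory $J\subset I$, let $H_J(x,y)$ be the set of pairs $(a,b)$, with $b:x\to k$, $a:k\to y$ and $k\in J$, modulo the equivalence relation generated by $(as,b)\sim(a,sb)$ for $s$ in $J$. As $\lambda$ is uncountable, the $\lambda$-small subcategories form a $\lambda$-directed family with union $I$, and $\Hom\simeq H_I$ is the colimit of the corresponding $H_J$. So the composition map $H_J\to\Hom$ has a natural section for some $\lambda$-small $J$. Let $(a_x,b_x)$ represent the image of $\id_x$ under this section, so that $a_xb_x=\id_x$.

For $m:x\to y$, naturality gives $(ma_x,b_x)\sim(a_y,b_ym)$. So there are arrows $s_1,t_1,\dots,s_n,t_n$ of $J$ and arrows $a_1,\dots,a_n,b_0,\dots,b_n$ of $I$ such that
\[
\begin{array}{lll}
ma_x=a_1s_1,\quad & a_it_i=a_{i+1}s_{i+1}\ \ (1\leqslant i<n),\quad & a_nt_n=a_y,\\[2pt]
b_0=b_x, & s_ib_{i-1}=t_ib_i\ \ (1\leqslant i\leqslant n), & b_n=b_ym.
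\end{array}
\]
Suppose that $m':x\to y$ admits such a system with the same $s_i,t_i$, and with arrows $a_i',b_i'$. The first row for $m$ and the second row for $m'$ give
\[
m=ma_xb_x=a_1s_1b'_0=a_1t_1b_1'=\dots=a_nt_nb_n'=a_yb_ym'=m'.
\]
So an arrow $x\to y$ is determined by a finite sequence of arrows of $J$, and all hom-sets of $I$ have cardinality at most $\mu=|J|+\aleph_0<\lambda$. Each object $x$ is determined up to isomorphism by the idempotent $b_xa_x$ on an object of $J$. Hence there are at most $\mu$ isomorphism classes of objects.
\end{proof}

\subsection{Proof of (D2) $\Rightarrow$ (D1)}

The case $\kappa\sharply\lambda$ is Proposition \ref{prop:sharp}(3). So let $I$ be discrete and $\lambda$-small. Then $\Hom(X,Y)=\prod_i\Hom(X_i,Y_i)$ in $A^I$. As $\lambda$-small products of sets commute with $\lambda$-directed colimits, $X$ is $\lambda$-presentable if all the $X_i$ are.

Conversely, let $X$ be $\lambda$-presentable and fix $i$. Extend a $\lambda$-directed diagram in $A$ to one in $A^I$, by placing it in coordinate $i$ and using the constant value $X_k$ in each coordinate $k\neq i$. The comparison map for $X$ is the product of the comparison map for $X_i$ with the identity of the nonempty set $\prod_{k\neq i}\Hom(X_k,X_k)$. So $X_i$ is $\lambda$-presentable. \qed

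\subsection{Proof of (D1) $\Rightarrow$ (D2)}

Apply (D1) to $A=\set^{I^\op}$, as in the proof of \cite[Proposition 2.1]{Henry}. The Yoneda embedding is then a $\lambda$-presentable object of $A^I\simeq\set^{I^\op\times I}$, where it corresponds to $\Hom$. By Proposition \ref{prop:hom}, we may assume that $I$ is $\lambda$-small. Suppose that $\kappa\nsharply\lambda$ and that $I$ is not equivalent to a discrete category. We will contradict (D1).

There is an arrow $o\to z$ in $I$ such that $\Hom(z,o)$ is not a singleton. Otherwise all endomorphisms would be identities, all arrows would be invertible, and all nonempty hom-sets would be singletons. We fix such an arrow.

\begin{construction}
Let $C$ be the category obtained from the disjoint union of $I\times\lambda$ and of a chain $(n_\beta)_{\beta<\lambda}$ by adding the following arrows:
\[
\Hom_C\bigl((i,\alpha),n_\beta\bigr)=\{\,w:i\to o\mid\alpha\leqslant\beta\text{ or $w$ is not a split epimorphism}\,\}.
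\]
Arrows of $I\times\lambda$ act by precomposition, and arrows of the chain act by inclusion. This is well defined, because $w$ is a split epimorphism as soon as some $wv$ is one.

For $i\in I$ and $\alpha\leqslant\beta<\lambda$, take the cone formed by $\id_i:(i,\alpha)\to(i,\beta)$ and by all arrows from $(i,\alpha)$ to objects $n_\gamma$. This defines a $\kappa$-theory $T$ of size $\lambda$.
\end{construction}

There are two kinds of models of $T$.
\begin{enumerate}
\item For $Z\in\Ind_\kappa(I)$, the presheaf $\widehat Z$ with $\widehat Z(i,\alpha)=Z(i)$ and $\widehat Z(n_\beta)=\emptyset$.
\item For a $\kappa$-directed initial segment $S\subset\lambda$, the presheaf $N_S=\colim_{\beta\in S}n_\beta$.
\end{enumerate}
Both clearly are models, and there are no others. Indeed, if a model $M$ has an element over some $n_\gamma$, then such elements form a cofinal subcategory of $\el(M)$, and $M$ is of the second kind. Otherwise $M$ is a $\kappa$-filtered colimit of objects $(i_j,\alpha_j)$. The cones force the $\alpha_j$ to be unbounded in $\lambda$, so $M\simeq\widehat Z$ for $Z=\colim_ji_j$. There is no arrow from a model of the second kind to one of the first kind.

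Let $G:I\to\Mod(T)$ be given by $G(i)=\colim_{\alpha<\lambda}(i,\alpha)$, a model of the first kind. From $\Hom(G(i),M)=\Lim_\alpha M(i,\alpha)$ we get $\Hom(G(i),\widehat Z)=Z(i)$ and
\[
\Hom(G(i),N_S)=\{\,w:i\to o\mid S=\lambda\text{ or $w$ is not a split epimorphism}\,\}.
\]
Arrows $N_S\to N_{S'}$ induce the inclusions between these sets. The model $N_\lambda$ is the colimit of the $\lambda$-chain of models $n_\beta$, and the arrow $G(o)\to N_\lambda$ given by $\id_o$ factors through none of them. So \emph{$G(o)$ is not $\lambda$-presentable in $\Mod(T)$}.

We claim that \emph{$G$ is $\lambda$-presentable in $\Mod(T)^I$}. Let $L=\colim_jL_j$ be a $\lambda$-directed colimit in $\Mod(T)^I$, and consider the maps
\[
\rho_{i,k}:\colim_j\Hom(G(i),L_j(k))\longrightarrow\Hom(G(i),L(k)).
\]
Let $V$ be the cosieve of those $k\in I$ for which $L(k)$ is of the second kind. If $k\notin V$, all the $L_j(k)$ are of the first kind. On such models $\Hom(G(i),\_)$ is evaluation at $(i,0)$, so $\rho_{i,k}$ is bijective. If $k\in V$, then $L_j(k)$ is of the second kind for all large enough $j$. So $\rho_{i,k}$ is injective, and its image contains every arrow $i\to o$ which is not a split epimorphism.

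As $I$ is $\lambda$-small, ends over $I$ commute with $\lambda$-directed colimits of sets. Since all the $\rho_{i,k}$ are injective, the map $\colim_j\Nat(G,L_j)\to\Nat(G,L)$ is injective, and its image consists of those $\varphi$ such that each $\varphi_i$ lies in the image of $\rho_{i,i}$. It is therefore enough to show that, for $\varphi:G\to L$ and $i\in V$, the arrow $\varphi_i:i\to o$ is never a split epimorphism.

Naturality of $\varphi$ says that $\varphi_{k'}v=\varphi_k$ for every $v:k\to k'$ in $V$. Suppose that $\varphi_i$ is a split epimorphism. Taking $v=\varphi_i$ shows that $o\in V$ and $\varphi_o\varphi_i=\varphi_i$, so $\varphi_o=\id_o$. Then $z\in V$, so we have an arrow $\varphi_z:z\to o$, and every $v:z\to o$ satisfies $v=\varphi_ov=\varphi_z$. Thus $\Hom(z,o)$ is a singleton, contrary to our choice. This proves the claim.

Since $\kappa\nsharply\lambda$, Theorem \ref{th:rep} presents $\Mod(T)$ as a $\lambda$-open cosieve of a $\kappa$-accessible category $A$. By Lemma \ref{lem:open}, $G$ is $\lambda$-presentable in $A^I$, while $G(o)$ is not $\lambda$-presentable in $A$. This contradicts (D1). \qed

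\begin{remark}
The description of $A_\lambda$ in Proposition \ref{prop:sharp}(1) also fails whenever $\kappa<\lambda$ and $\kappa\nsharply\lambda$. Take $I=\{0\to1\}$ and $A$ as above. By \cite[Theorem 1.3]{Henry}, $A^I$ is $\kappa$-accessible and $(A^I)_\kappa=(A_\kappa)^I$. A retract of a $\lambda$-small $\kappa$-directed colimit of such objects takes its values in $A_\lambda$. So the $\lambda$-presentable object $G$ is not of this form.
\end{remark}

\end{document}
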